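\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{hyperref}

\title{A short proof of the unitarity and cyclotomicity of crossed S-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\un}{\mathbf{1}}
\renewcommand{\phi}{\varphi}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
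\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\xto}{\xrightarrow}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $F$ be a modular autoequivalence of a modular category $\C$. A theorem of Deshpande says that the associated crossed S-matrix has cyclotomic integer entries and becomes unitary after division by $\sqrt{\dim\C}$. His proof extracts these properties from the S-matrix of a larger modular category. In this paper we will deduce them from a single orthogonality formula, which follows directly from the hexagon axioms and Schur's lemma. Two special cases of the formula give the orthogonality of the rows and of the columns, and comparing the formula with its Galois conjugates gives cyclotomicity. The only consequence of modularity that we use is that the dimension row of the S-matrix of $\C$ is proportional to no other row. We will also recover the description of the crossed S-matrix as a character table.
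\end{abstract}

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic zero. Consider a modular category $\C$ with a modular autoequivalence $F$, and write $\M$ for the invertible $\C$-module category corresponding to $F$. The crossed S-matrix $S(\C,F)$ of \cite{De1} has a row for each $F$-stable simple object of $\C$ and a column for each simple object of $\M$. The main theorem of that paper, \cite[Thm.~2.9]{De1}, places $S(\C,F)$ inside the S-matrix $S$ of the equivariantization $\E$ of a $\Z/n\Z$-graded extension of $\C$. It also asserts that the entries are cyclotomic integers, divisible by the dimensions of the two objects which label them, and that $S(\C,F)/\sqrt{\dim\C}$ is unitary.

Our aim is to give a simpler proof of the whole of this theorem. It rests on the formula
\begin{equation}\label{e:intro}
\sum_{Y}S_{Z,Y}\,S_{W,Y}=\dim\C\cdot\tr\big(b\,\big|\,\Hom(\un,Z\otimes W)\big).
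\end{equation}
Here $Z,W\in\E$ have degrees $a,-a$, the sum is over the $F$-stable simple objects of degree $b$, and one of $a,b$ equals $1$. The case $(a,b)=(0,1)$ is the orthogonality of the rows of $S(\C,F)$ and the case $(a,b)=(1,0)$ is the orthogonality of its columns. Moreover the trace on the right is a character value of a cyclic group, so we know how it behaves under Galois conjugation. This yields cyclotomicity.

Beyond elementary properties of fusion categories and their traces, we only use the linear independence of characters and the Kronecker--Weber theorem. We do not need to know that $\E$ is modular. Nor do we assume unitarity, the Verlinde formula or Galois symmetry for any modular category, not even for $\C$.

The paper is arranged as follows. In \S\ref{s:earlier} we discuss the earlier proofs and in \S\ref{s:prelim} we fix our conventions. The definitions and statements are collected in \S\ref{s:results}. We prove (\ref{e:intro}) in \S\ref{s:loops}--\ref{s:orth}, derive unitarity in \S\ref{s:unit} and cyclotomicity in \S\ref{s:galois}, and assemble the proofs of the theorems in \S\ref{s:completion}.

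\subsection{Earlier proofs}\label{s:earlier}
The proof in \cite{De1} begins with the fact that $\E$ is modular \cite[Prop.~4.56]{DGNO}, and then quotes the unitarity, integrality and cyclotomicity theorems for S-matrices of modular categories. To descend from $S$ to $S(\C,F)$, it shows that certain entries of $S$ vanish and analyses two nested block decompositions, once for the rows and once for the columns. Lacabanne \cite{La} treats the non-spherical case by separate row and column computations, again starting from the non-degeneracy of $\E$. The relation between the modularity of $\E$ and the S-operator of a crossed category goes back to Kirillov \cite{Ki}. The crossed S-matrix can also be viewed as a table of twisted characters, whose orthogonality comes from the Clifford theory of graded Frobenius $*$-algebras; see \cite{De2}, \cite{A}, \cite{DM}. In \cite{De2} the cyclotomicity of such characters is taken from \cite[Cor.~8.53]{ENO1}.

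Closest to our approach is the work of Barkeshli, Bonderson, Cheng and Wang \cite{BBCW} and of Babakhani and Bonderson \cite{BB}. For unitary categories they deduce unitarity from the modularity of $\C$ alone, by way of a crossed Verlinde formula and $\omega$-loops. The idea of merging two loops and then applying a ``killing'' lemma is the classical method for computing the square of an S-matrix \cite[\S3.1]{BK}, and it is also used in \cite{La}. Our Lemmas \ref{l:merge} and \ref{l:kill} are crossed forms of these two steps. The last paragraph of \S\ref{s:galois} is the argument of de Boer--Goeree \cite{dBG} and Coste--Gannon \cite{CG}, as presented in \cite[\S10]{ENO1}.

The simplification comes from two points. Firstly, we keep a loop as a morphism $X\to F^b(X)$ instead of taking its trace. The objects which are not $F$-stable then drop out by Schur's lemma, and one computation serves for both rows and columns. Secondly, the resulting formula already contains the Galois symmetry, so that the arithmetic part of the theorem needs no further categorical input.

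\subsection{Preliminaries on braided crossed categories}\label{s:prelim}
Put $G=\Z/n\Z$. Throughout,
\[
\D=\bigoplus_{a\in G}\M_a
\]
is a spherical braided $G$-crossed fusion category in which every $\M_a$ is nonzero and $\C=\M_0$ is modular. We put $\M=\M_1$ and write $F^a$ for the action of $a\in G$, which preserves the grading and the spherical structure. This is the setting in which \cite[Thm.~2.9]{De1} is stated. There $n=2N$, the category $\D$ is obtained from $(\C,F)$ by the extension theory of \cite{ENO2}, and its trace restricts to the normalized module trace on $\M$. We will use nothing about this construction.

Every braided $G$-crossed category is equivalent to one whose tensor product and action are strict \cite[\S5]{Ga}, so we suppress all structure isomorphisms. For $X\in\M_a$ the crossed braiding is a natural isomorphism $\beta_{X,Y}:X\otimes Y\to F^a(Y)\otimes X$. For $Y'\in\M_{b'}$ the hexagon axioms read
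\begin{equation}\label{e:hex}
\beta_{X,Y\otimes Y'}=(\id\otimes\beta_{X,Y'})(\beta_{X,Y}\otimes\id),\qquad
\beta_{Y\otimes Y',X}=(\beta_{Y,F^{b'}(X)}\otimes\id)(\id\otimes\beta_{Y',X}).
\end{equation}

Let $\O_a$ be a set of representatives of the simple objects of $\M_a$, and let $\O_a^F$ consist of those $Y\in\O_a$ with $F(Y)\cong Y$. We have $\O_1^F=\O_1$. Indeed, for $M\in\O_1$ the isomorphism $\beta_{M,M^*}$ shows that $F(M)^*\otimes M$ contains $\un$ (cf.\ \cite{La}).

We write $d_X=d_{X^*}$ for the dimension of $X$ and $[X:Y]$ for the multiplicity of a simple object $Y$ in $X$. The dimensions of simple objects and the number $\dim\C=\sum_{C\in\O_0}d_C^2$ are nonzero \cite[\S2]{ENO1}. Closing the right hand strand of $f:X\otimes Y\to X'\otimes Y$ gives the partial trace $\ptr_Y(f):X\to X'$. We have $\ptr_{Y\otimes Y'}=\ptr_Y\circ\ptr_{Y'}$ and $\tr\circ\ptr_Y=\tr$. The partial trace is cyclic in $Y$, and morphisms which do not involve $Y$ may be moved outside it.

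An object of the equivariantization $\E=\D^G=\bigoplus_a\E_a$ is an object $Y\in\D$ with isomorphisms $\psi_Y^{(a)}:F^a(Y)\to Y$ satisfying
\begin{equation}\label{e:cocycle}
\psi_Y^{(a+b)}=\psi_Y^{(a)}\circ F^a(\psi_Y^{(b)}).
\end{equation}
These are determined by $\psi_Y:=\psi_Y^{(1)}$. The category $\E$ is a spherical braided fusion category (see \cite[\S4]{DGNO}). Its traces are computed in $\D$, the dual of $(Y,\psi_Y)$ is $(Y^*,(\psi_Y^*)^{-1})$, and for $X$ of degree $a$ its braiding is
\begin{equation}\label{e:c}
c_{X,Y}=(\psi_Y^{(a)}\otimes\id_X)\circ\beta_{X,Y}:X\otimes Y\to Y\otimes X.
\end{equation}
For any $X,Y\in\E$ we put $S_{X,Y}=\tr(c_{Y,X}\,c_{X,Y})$. This is symmetric and biadditive, and its values on simple objects form the S-matrix of $\E$.

An equivariant structure on $Y\in\O_b^F$ will be called a \emph{lift} of $Y$. By Schur's lemma there are exactly $n$ lifts, obtained from one another by multiplying $\psi_Y$ by the $n$-th roots of unity. Let $\P_b$ be the set of all lifts of all elements of $\O_b^F$ and let $\P=\bigcup_b\P_b$.

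Finally, for $V\in\E$ the group $G$ acts on $\Hom_\D(\un,V)$ by $b\cdot f=\psi_V^{(b)}\circ F^b(f)$. We denote by $\lambda_b(V)$ the trace of $b$ on this space.

\section{Definitions and main results}\label{s:results}
\subsection{The crossed S-matrices}
We fix one lift of each $F$-stable simple object of $\D$. Any choice is allowed, in particular the ones made in \cite{De1}.

\begin{defn}[\cite{De1}]
The crossed S-matrix $S(\C,F)$ is the $\O_0^F\times\O_1$ matrix whose $(C,M)$ entry is the trace of
\[
C\otimes M\xto{\beta_{C,M}}M\otimes C\xto{\beta_{M,C}}F(C)\otimes M\xto{\psi_C\otimes\id}C\otimes M.
\]
For $a\in G$, the $\O_a^F\times\O_1$ matrix $S(\M_a,F)$ has entries $S_{(L,\psi_L),(M,\psi_M)}$.
\end{defn}

\subsection{Unitarity and cyclotomicity}
The following is \cite[Thm.~2.9]{De1}. In part (iv), $\psi_{C^*}\circ\psi_C^*$ is an automorphism of the simple object $C^*$, regarded as a scalar.

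\begin{thm}\label{t:main}
Let $C\in\O_0^F$ and $M\in\O_1$.\\
(i) We have $S(\C,F)_{C,M}=S_{(C,\psi_C),(M,\psi_M)}$. Thus $S(\C,F)=S(\M_0,F)$ is a submatrix of the S-matrix of $\E$.\\
(ii) The numbers $S(\C,F)_{C,M}$, $S(\C,F)_{C,M}/d_C$ and $S(\C,F)_{C,M}/d_M$ are cyclotomic integers.\\
(iii) We have $S(\C,F)\cdot\overline{S(\C,F)}^T=\dim\C\cdot I=\overline{S(\C,F)}^T\cdot S(\C,F)$. In particular $|\O_0^F|=|\O_1|$.\\
(iv) We have $(\psi_{C^*}\circ\psi_C^*)\cdot\overline{S(\C,F)}_{C,M}=S(\C,F)_{C^*,M}$.
\end{thm}

The same proof gives the generalization \cite[Lem.~3.7, Thm.~3.9]{De1}.

\begin{thm}\label{t:gen}
For every $a\in G$, statements (ii), (iii) and (iv) hold for $S(\M_a,F)$, with $\O_a^F$ in place of $\O_0^F$ and with $S(\M_{-a},F)$ on the right hand side of (iv).
\end{thm}

\subsection{The character table of the algebra $K(\C,F)$}
Let $\C^\Z$ be the category of pairs $(Z,\psi)$ with $Z\in\C$ and $\psi:F(Z)\to Z$ an isomorphism. Following \cite{De1}, put $K(\C,F)=K_0(\C^\Z)\otimes_{K_0(\Vect^\Z)}k$, where $K_0(\Vect^\Z)\to k$ sends a vector space with an automorphism to the trace of that automorphism. We will also obtain \cite[Thm.~2.12]{De1}, in the following form.

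\begin{thm}\label{t:table}
The classes $[(C,\psi_C)]$, $C\in\O_0^F$, are a basis of $K(\C,F)$. Sending $[(C,\psi_C)]$ to the function $M\mapsto S(\C,F)_{C,M}/d_M$ defines an algebra isomorphism $K(\C,F)\to\Fun_k(\O_1)$. The structure constants in this basis are
\[
a_{C,C'}^D=\frac{1}{\dim\C}\sum_{M\in\O_1}\frac{S(\C,F)_{C,M}\,S(\C,F)_{C',M}\,\overline{S(\C,F)}_{D,M}}{d_M}=\lambda_1(C\otimes C'\otimes D^*).
\]
\end{thm}

If the chosen lifts are $\Z/N\Z$-equivariant, as they are in \cite{De1}, the last expression is a sum of $N$-th roots of unity.

\section{Proofs of the main results}
We fix an embedding of $\Qbar\subset k$ into $\mathbb{C}$, so that algebraic numbers have complex conjugates. On cyclotomic numbers this conjugation does not depend on the embedding.

\subsection{The loop morphisms}\label{s:loops}
Let $X\in\M_a$ and $Y\in\M_b$. Formula (\ref{e:c}) makes sense as soon as we are given an isomorphism $\psi_Y^{(a)}:F^a(Y)\to Y$. We have one if $Y\in\E$. We also have one for arbitrary $Y$ if $a=0$, in which case we always take the identity. We define the \emph{loop} of $Y$ around $X$ to be
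\[
\ell_Y(X):=\ptr_Y(\beta_{Y,X}\circ c_{X,Y}):X\longrightarrow F^b(X).
\]
It is natural in $X\in\M_a$. It is additive in the pair $(Y,\psi_Y^{(a)})$ and depends only on its isomorphism class. If $X$ lies in $\E$, then by (\ref{e:c})
\begin{equation}\label{e:trace}
\tr\big(\psi_X^{(b)}\circ\ell_Y(X)\big)=\tr(c_{Y,X}\,c_{X,Y}).
\end{equation}

\begin{lem}\label{l:merge}
Let $X\in\M_a$, $Y\in\M_b$, $Y'\in\M_{b'}$, and equip $Y\otimes Y'$ with $\psi_Y^{(a)}\otimes\psi_{Y'}^{(a)}$. Then
\[
\ell_{Y\otimes Y'}(X)=F^b\big(\ell_{Y'}(X)\big)\circ\ell_Y(X).
\]
\end{lem}
\begin{proof}
By (\ref{e:hex}),
\[
\beta_{Y\otimes Y',X}\circ c_{X,Y\otimes Y'}=(\beta_{Y,F^{b'}(X)}\otimes\id_{Y'})\,(\id_Y\otimes\beta_{Y',X}\,c_{X,Y'})\,(c_{X,Y}\otimes\id_{Y'}).
\]
Applying $\ptr_{Y'}$ and using the naturality of $\beta$, we get
\[
\beta_{Y,F^{b'}(X)}\,\big(\id_Y\otimes\ell_{Y'}(X)\big)\,c_{X,Y}=\big(F^b(\ell_{Y'}(X))\otimes\id_Y\big)\,\beta_{Y,X}\,c_{X,Y}.
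\]
Now apply $\ptr_Y$.
\end{proof}

\subsection{The characters $\phi_Y$}
For $Y\in\P$ and $Z\in\E$ we put $\phi_Y(Z)=S_{Z,Y}/d_Y$. For the unit object of $\E$ this gives $\phi_\un(Z)=d_Z$.

\begin{cor}\label{c:char}
For $Y\in\P$, the map $\phi_Y:K_0(\E)\to k$ is a ring homomorphism. The numbers $\phi_Y(Z)$ and $S_{Z,Y}$ are algebraic integers, and $S_{Z^*,Y}=\overline{S_{Z,Y}}$.
\end{cor}
\begin{proof}
Let $Z\in\E_a$. Since $Y$ is simple in $\D$, the endomorphism $\psi_Y^{(a)}\circ\ell_Z(Y)$ is a scalar. By (\ref{e:trace}) its trace is $S_{Z,Y}$, so $\ell_Z(Y)=\phi_Y(Z)\cdot(\psi_Y^{(a)})^{-1}$. Hence $\phi_Y$ is multiplicative by Lemma \ref{l:merge} and (\ref{e:cocycle}), and it is clearly unital. As $K_0(\E)$ is a finitely generated abelian group, $\phi_Y(Z)$ and $S_{Z,Y}=\phi_\un(Y)\phi_Y(Z)$ are algebraic integers.

Write $\phi=\phi_Y$ and let $U,V$ run over the simple objects of $\E$. Since $[Z\otimes U:V]=[Z^*\otimes V:U]$,
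\[
\phi(Z)\sum_U|\phi(U)|^2=\sum_{U,V}[Z\otimes U:V]\,\phi(V)\,\overline{\phi(U)}=\overline{\phi(Z^*)}\sum_V|\phi(V)|^2.
\]
So $\phi_Y(Z^*)=\overline{\phi_Y(Z)}$. Applied to $\phi_\un$, this shows that $d_Y$ is real, and the last claim follows.
\end{proof}

\subsection{The orthogonality formula}\label{s:orth}
The next lemma is the only place where the modularity of $\C$ is used.

\begin{lem}\label{l:kill}
For $V\in\E_0$ and $b\in G$ we have $\displaystyle\sum_{Y\in\O_b}d_Y\tr\ell_V(Y)=\dim\C\cdot\lambda_b(V)$.
\end{lem}
\begin{proof}
Put $R_b=\sum_{Y\in\O_b}d_Y[Y]\in K_0(\D)\otimes k$. For $X\in\M_a$ we have $[X]R_b=d_XR_{a+b}$, because the coefficient of $U\in\O_{a+b}$ on the left is $\sum_Yd_Y[X^*\otimes U:Y]=d_Xd_U$. Taking dimensions in $[X]R_0=d_XR_b$ for some $X\in\O_b$, we find that $\sum_{Y\in\O_b}d_Y^2=\dim\C$.

For $C\in\C$ consider the natural morphism $\Omega(C)=\sum_{Y\in\O_b}d_Y\,\ell_Y(C):C\to F^b(C)$. We have just seen that $\Omega(\un)=\dim\C\cdot\id$. Now let $C\not\cong\un$ be simple. For $X\in\O_0$, the loop $\ell_X(C)$ is the scalar $S(\C)_{C,X}/d_C$, where $S(\C)$ is the S-matrix of $\C$. As $S(\C)$ is invertible, we can choose $X$ so that this scalar differs from $d_X=S(\C)_{\un,X}$. But Lemma \ref{l:merge} and $[X]R_b=d_XR_b$ give $\Omega(C)\circ\ell_X(C)=d_X\,\Omega(C)$. Hence $\Omega(C)=0$.

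By naturality, $\psi_V^{(b)}\circ\Omega(V)\circ f=\psi_V^{(b)}\circ F^b(f)\circ\Omega(C)$ for any $f:C\to V$ in $\C$. So $\psi_V^{(b)}\circ\Omega(V)$ acts as $\dim\C$ times $b$ on $\Hom_\D(\un,V)$ and vanishes on the other isotypic components of $V$. Its trace is therefore $\dim\C\cdot\lambda_b(V)$. On the other hand, by (\ref{e:trace}) and cyclicity this trace equals
\[
\sum_{Y\in\O_b}d_Y\tr(c_{Y,V}\,\beta_{V,Y})=\sum_{Y\in\O_b}d_Y\tr(\beta_{V,Y}\,c_{Y,V})=\sum_{Y\in\O_b}d_Y\tr\ell_V(Y).\qedhere
\]
\end{proof}

\begin{prop}\label{p:orth}
Suppose that $a=1$ or $b=1$, and let $Z\in\E_a$, $W\in\E_{-a}$. Then, for any choice of lifts of the objects $Y$,
\[
\sum_{Y\in\O_b^F}S_{Z,Y}\,S_{W,Y}=\dim\C\cdot\lambda_b(Z\otimes W).
\]
\end{prop}
\begin{proof}
Apply Lemma \ref{l:kill} to $V=Z\otimes W$. If $Y\in\O_b$ is $F$-stable, its term is $d_YS_{Z\otimes W,Y}$ by (\ref{e:trace}), and this equals $S_{Z,Y}S_{W,Y}$ by Corollary \ref{c:char}. If $Y$ is not $F$-stable, then $b\neq1$ and so $a=1$. Then $\ell_Z(Y):Y\to F(Y)$ is zero by Schur's lemma, and $\ell_{Z\otimes W}(Y)=0$ by Lemma \ref{l:merge}.
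\end{proof}

\subsection{Unitarity of the matrices $S(\M_a,F)$}\label{s:unit}
Let $X,X'\in\O_a^F$ carry their chosen lifts. The space $\Hom_\D(\un,X\otimes X'^*)$ is zero if $X\neq X'$. If $X=X'$, it is spanned by the coevaluation, which is a morphism in $\E$ and hence is $G$-invariant. So $\lambda_b(X\otimes X'^*)=\delta_{X,X'}$ for all $b$. Proposition \ref{p:orth} for the pairs of degrees $(a,1)$ and $(1,a)$, together with Corollary \ref{c:char} and the symmetry of $S$, now gives
\begin{equation}\label{e:unit}
\sum_{M\in\O_1}S_{L,M}\,\overline{S_{L',M}}=\dim\C\cdot\delta_{L,L'},\qquad
\sum_{L\in\O_a^F}S_{L,M}\,\overline{S_{L,M'}}=\dim\C\cdot\delta_{M,M'}
\end{equation}
for $L,L'\in\O_a^F$ and $M,M'\in\O_1$.

\subsection{Cyclotomicity}\label{s:galois}
\begin{prop}\label{p:cyc}
For all $X,Y\in\P$, the number $S_{X,Y}$ lies in a cyclotomic field.
\end{prop}
\begin{proof}
Replacing $\psi_Y$ by $\zeta\psi_Y$ multiplies $\phi_Y$ by $\zeta^a$ on $\E_a$. Also the rows of $S(\M_b,F)$ are linearly independent by (\ref{e:unit}). Hence the characters $\phi_Y$, $Y\in\P_b$, are nonzero and pairwise distinct already on $\E_1$. Put $w_Y=d_Y^2/\dim\C$. For $Z\in\E_1$ and any $W\in\E$ we have
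\begin{equation}\label{e:all}
\sum_{Y\in\P_b}w_Y\,\phi_Y(Z)\,\phi_Y(W)=n\,\lambda_b(Z\otimes W).
\end{equation}
Indeed, if $W$ has degree $-1$, this is Proposition \ref{p:orth}. If $W$ has any other degree, then the right side is zero and the terms of the $n$ lifts of each object cancel on the left.

Let $\sigma\in\Gal(\Qbar/\Q)$ act on the $n$-th roots of unity by $\zeta\mapsto\zeta^t$. Then $\sigma\circ\lambda_b=\lambda_{tb}$, so (\ref{e:all}) gives an equality of functions on $K_0(\E)$:
\[
\sum_{Y\in\P_b}\sigma\big(w_Y\phi_Y(Z)\big)\cdot(\sigma\circ\phi_Y)=\sum_{Y\in\P_{tb}}w_Y\phi_Y(Z)\cdot\phi_Y.
\]
Given $Y\in\P_b$, choose $Z\in\E_1$ with $\phi_Y(Z)\neq0$. Distinct ring homomorphisms to a field are linearly independent. Hence $\sigma\circ\phi_Y=\phi_{Y^\sigma}$ for some $Y^\sigma\in\P_{tb}$, and comparing coefficients gives $\sigma(w_Y)=w_{Y^\sigma}$.

Fix a square root of $\dim\C$ and put $s_{X,Y}=S_{X,Y}/\sqrt{\dim\C}$. This is the product of $\phi_Y(X)$ with $d_Y/\sqrt{\dim\C}$, a square root of $w_Y$. So $\sigma(s_{X,Y})=\epsilon_\sigma(Y)\,s_{X,Y^\sigma}$, with a sign $\epsilon_\sigma(Y)$ independent of $X$. Since $s$ is symmetric, we also have $\tau(s_{X,Y})=\epsilon_\tau(X)\,s_{X^\tau,Y}$ for any $\tau\in\Gal(\Qbar/\Q)$. Therefore
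\[
\sigma\tau(s_{X,Y})=\epsilon_\tau(X)\,\epsilon_\sigma(Y)\,s_{X^\tau,Y^\sigma}=\tau\sigma(s_{X,Y}).
\]
Thus the $s_{X,Y}$ generate a finite abelian Galois extension of $\Q$. By the Kronecker--Weber theorem it lies in a cyclotomic field, and it contains $S_{X,Y}=s_{X,Y}/s_{\un,\un}$.
\end{proof}

\begin{rk}
This subsection could be replaced by a citation. By \cite[Cor.~8.53]{ENO1}, every character of the Grothendieck ring of a fusion category takes cyclotomic values, and this applies to $\phi_Y$ and $\phi_\un$. We have given the direct argument so that the proof does not depend on that result.
\end{rk}

\subsection{Completion of the proofs}\label{s:completion}
\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:gen}]
For $C\in\O_0^F$ and $M\in\O_1$, formula (\ref{e:c}) gives $c_{C,M}=\beta_{C,M}$ and $c_{M,C}=(\psi_C\otimes\id)\beta_{M,C}$. This proves (i). We prove the other statements for $S(\M_a,F)$. Let $L\in\O_a^F$ and $M\in\O_1$.

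The numbers $S_{L,M}$, $S_{L,M}/d_L=\phi_L(M)$ and $S_{L,M}/d_M=\phi_M(L)$ are algebraic integers by Corollary \ref{c:char}. They are cyclotomic by Proposition \ref{p:cyc}, since $d_L=S_{\un,L}$ and $d_M=S_{\un,M}$. This proves (ii). Statement (iii) is (\ref{e:unit}).

For (iv), let $\kappa$ be the scalar $\psi_{L^*}\circ\psi_L^*$, so that $\psi_{L^*}=\kappa\cdot(\psi_L^*)^{-1}$. As $M$ has degree $1$, Corollary \ref{c:char} gives
\[
S_{(L^*,\psi_{L^*}),M}=\kappa\cdot S_{(L,\psi_L)^*,M}=\kappa\cdot\overline{S_{(L,\psi_L),M}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:table}]
Every object of $\C^\Z$ is a direct sum of objects $(Z,\psi)$, each supported on one $F$-orbit in $\O_0$. If the orbit is $\{C\}$, then $(Z,\psi)\cong(U\otimes C,A\otimes\psi_C)$ for an automorphism $A$ of a vector space $U$, and its class in $K(\C,F)$ is $\tr(A)\,[(C,\psi_C)]$. If the orbit has $m>1$ elements, let $\zeta$ be a primitive $m$-th root of unity. Rescaling the isotypic components of $Z$ by successive powers of $\zeta$ shows that $(Z,\psi)\cong(Z,\zeta\psi)$, so the class is zero. Hence the $[(C,\psi_C)]$ span $K(\C,F)$.

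For $M\in\O_1$ and $(Z,\psi)\in\C^\Z$, the loop $\ell_Z(M)$ formed with $\psi_Z^{(1)}=\psi$ is the scalar $\tr(\beta_{Z,M}\,c_{M,Z})/d_M$. It is additive on exact sequences because traces are, it is multiplicative by Lemma \ref{l:merge}, and it equals $\tr(\psi)$ on $\Vect^\Z$. We obtain an algebra homomorphism $K(\C,F)\to\Fun_k(\O_1)$ which sends $[(C,\psi_C)]$ to $M\mapsto S_{C,M}/d_M$. By Theorem \ref{t:main}(iii) these functions form a basis. So the spanning set is a basis and the homomorphism is an isomorphism.

Applying it to a product of two basis elements, we get
\[
\sum_{D}a_{C,C'}^D\,S_{D,M}=\frac{S_{C,M}\,S_{C',M}}{d_M}=S_{C\otimes C',M}.
\]
Multiply by $\overline{S_{D,M}}=S_{D^*,M}$ for a fixed $D$ and sum over $M$. The two formulas for $a_{C,C'}^D$ follow from (\ref{e:unit}) and Proposition \ref{p:orth}.
\end{proof}

\begin{thebibliography}{BBCW}

\bibitem[A]{A} P.~Arote, \emph{Twisted orthogonality relations for certain $\Z/m\Z$-graded algebras}, arXiv:1809.09902.

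\bibitem[BB]{BB} A.~Babakhani, P.~Bonderson, \emph{$G$-crossed modularity of symmetry-enriched topological phases}, arXiv:2210.14943.

\bibitem[BK]{BK} B.~Bakalov, A.~Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, University Lecture Series 21, Amer. Math. Soc., 2001.

\bibitem[BBCW]{BBCW} M.~Barkeshli, P.~Bonderson, M.~Cheng, Z.~Wang, \emph{Symmetry fractionalization, defects, and gauging of topological phases}, arXiv:1410.4540.

\bibitem[CG]{CG} A.~Coste, T.~Gannon, \emph{Remarks on Galois symmetry in rational conformal field theories}, Phys. Lett. B 323 (1994), 316--321.

\bibitem[dBG]{dBG} J.~de Boer, J.~Goeree, \emph{Markov traces and $\mathrm{II}_1$ factors in conformal field theory}, Comm. Math. Phys. 139 (1991), 267--304.

\bibitem[De1]{De1} T.~Deshpande, \emph{Modular categories, crossed S-matrices and Shintani descent}, arXiv:1506.03243.

\bibitem[De2]{De2} T.~Deshpande, \emph{On twisted Verlinde formulae for modular categories}, arXiv:1811.08447.

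\bibitem[DM]{DM} T.~Deshpande, S.~Mukhopadhyay, \emph{Crossed modular categories and the Verlinde formula for twisted conformal blocks}, arXiv:1909.10799.

\bibitem[DGNO]{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{On braided fusion categories I}, Selecta Math. 16 (2010), 1--119.

\bibitem[ENO1]{ENO1} P.~Etingof, D.~Nikshych, V.~Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005), 581--642.

\bibitem[ENO2]{ENO2} P.~Etingof, D.~Nikshych, V.~Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. 1 (2010), 209--273.

\bibitem[Ga]{Ga} C.~Galindo, \emph{Coherence for monoidal $G$-categories and braided $G$-crossed categories}, arXiv:1604.01679.

\bibitem[Ki]{Ki} A.~Kirillov, Jr., \emph{On $G$-equivariant modular categories}, arXiv:math/0401119.

\bibitem[La]{La} A.~Lacabanne, \emph{Crossed $S$-matrices and Fourier matrices for Coxeter groups with automorphism}, arXiv:1902.07021.

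\end{thebibliography}

\end{document}
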